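\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\vol}{\mathrm{vol}}

\title{Degeneration of balanced metrics via canonical Chow semistable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_t,L_t)$ be a degenerating family of Chow stable polarized manifolds. We show that the balanced norm on $H^0(X_t,L_t)$ agrees, up to powers of $\log|t|^{-1}$, with a non-archimedean norm which has rational weights and minimizes the Chow norm. In particular, the rescaled balanced metrics converge on the hybrid space to a non-archimedean balanced metric, which answers a question of Goto. The limit defines a canonical Chow semistable model. Over a base of any dimension, the balanced metrics form an adelic line bundle with at most logarithmic singularities.
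\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Zha}, Zhang proved that a projective manifold with finite stabilizer is Chow stable if and only if it has a balanced metric; see also \cite{HLuo}. Donaldson \cite{Don} showed that these metrics approximate metrics of constant scalar curvature. Over a non-archimedean field, the corresponding objects are the norms which minimize the Chow norm \cite{Bur,Zha}. Fang \cite{Fan} studied them under the name of critical metrics. Goto \cite{Got} proved, using theta functions, that the balanced metrics of a totally degenerating family of abelian varieties converge to such a metric. He asked whether this holds for maximally degenerate Calabi--Yau families \cite[Question 4.2.3]{Got}; see also \cite[\S 1.3]{Bal}. The papers \cite{BHJMM,Bal} study the related balancing equation for the Calabi--Yau volume form, in monomial bases.

In this paper we answer the question for all Chow stable families. It is not hard to see that any limit of balanced norms minimizes the Chow norm. The difficulty is that the non-archimedean minimizer is not unique in general. So it is not clear that a limit exists, that it is independent of $\arg t$, or that it comes from a model. Kirwan's blow-ups \cite{Kir} remove a similar ambiguity in geometric invariant theory. But balanced metrics minimize a Mahler measure, and we will see that their limit is governed by volumes of sublevel sets of the Chow form.

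The proof has three steps. First we show that the orders of magnitude of these volumes are definable in algebraically closed valued fields. Then we use them to write down a condition satisfied by every limit of balanced norms. Finally we show, by a contraction argument, that at most one norm satisfies this condition.

\subsection{Balanced metrics}

Let $K=\C(\{t\})$ be the field of meromorphic germs at $0$. Let $X$ be a smooth projective geometrically connected variety over $K$, let $L$ be very ample, and fix a basis of $V=H^0(X,L)$. Assume that $(X,L)$ is Chow stable. For small $t\neq0$, let $\|\cdot\|_t$ be the balanced norm on $H^0(X_t,L_t)$ for which the fixed basis has covolume one.

\begin{theorem}\label{ThmA}
There are a basis $e_0,\ldots,e_N$ of $V$, rational numbers $c_0,\ldots,c_N$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(1)] For all small $t\neq0$ and all non-zero $x\in\C^{N+1}$,
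\[
(\log|t|^{-1})^{-C}\leqslant\frac{\|\sum_j x_je_j(t)\|_t}{\max_j|x_j||t|^{c_j}}\leqslant(\log|t|^{-1})^{C}.
\]
\item[(2)] Over every algebraically closed valued extension of $K$, the norm $\max_j|x_j||t|^{c_j}$ minimizes the Chow norm among the norms with the same determinant.
\end{enumerate}
\end{theorem}

By (1), the potential of the balanced metric on $L_t$ satisfies
\begin{equation}\label{Potential}
\varphi_t=\max_j\big(\log|e_j|-c_j\log|t|\big)+O(\log\log|t|^{-1})
\end{equation}
uniformly on $X_t$. The main term, divided by $\log|t|^{-1}$, is a continuous metric on the hybrid space of \cite{Ber,BJ}. On the non-archimedean fiber it is critical by (2), and it comes from the model embedded by the sections $t^{-c_j}e_j$. Thus it is a non-archimedean balanced metric in the sense of \cite{Got}.

\begin{corollary}\label{CorCY}
Let $X$ be a smooth projective geometrically connected variety over $K$ with torsion canonical bundle, and let $L$ be ample. For every large $k$, the rescaled balanced metrics of level $k$ converge on the hybrid space to a non-archimedean balanced metric of level $k$.
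\end{corollary}

The degeneration need not be maximal, and no base change is needed. For abelian varieties, Goto's hybrid metric is also plurisubharmonic on the total space. We make no such claim, and we do not study the limit $k\to\infty$.

\subsection{Canonical semistable models}

A Chow stable variety over a valued field may have many models with Chow semistable special fiber. The limit in Theorem \ref{ThmA} selects one of them, by a rule which makes sense over any valued field of residue characteristic zero.

\begin{theorem}[Theorem \ref{ThmCentered}]\label{ThmB}
Let $E$ be an algebraically closed non-trivially valued field of residue characteristic zero, and let $(X,L)$ be Chow stable over $E$. There is a canonical lattice in $H^0(X,L)$, defined up to scaling, whose model has Chow semistable special fiber. It is compatible with isomorphisms and with extensions of such fields. For the field of Puiseux series, it is the unit ball of the norm in Theorem \ref{ThmA}.
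\end{theorem}

\subsection{Adelic line bundles}

Let $f:X\to S$ be a smooth projective morphism of complex quasi-projective varieties, with connected fibers. Let $L$ be relatively very ample, and assume that $V=f_*L$ is locally free of rank $N+1$ and commutes with base change. Assume that all fibers are Chow stable. The balanced norms induce a metric $\|\cdot\|_{\mathrm{bal}}$ on
\[
\M=L^{\otimes(N+1)}\otimes f^*(\det V)^{\vee},
\]
which does not depend on their normalization.

\begin{theorem}\label{ThmC}
\begin{enumerate}
\item[(1)] The metric $\|\cdot\|_{\mathrm{bal}}$ extends to a continuous norm-equivariant metric on the hybrid space $X^{\hyb}$. It makes $\M$ an adelic line bundle in the sense of Yuan--Zhang \cite{YZ}.
\item[(2)] There are a proper birational morphism $X'\to X$, a smooth projective compactification $Y$ of $X'$ with boundary divisor $\partial$, and a $\Q$-line bundle on $Y$ extending the pull-back of $\M$, such that for any continuous metric $\|\cdot\|$ on this extension,
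\[
\log\big(\|\cdot\|_{\mathrm{bal}}/\|\cdot\|\big)=O(\log g_{\partial})\qquad\text{on }X'(\C).
\]
Here $g_\partial\geqslant2$ is a Green function of $\partial$.
\end{enumerate}
\end{theorem}

The second sentence of (1) follows from the first by Song's description of adelic divisors on hybrid spaces \cite{Son}.

\section{Valued fields and complex integrals}\label{SecVal}

Ultrapowers of $\C$ have been used to study degenerations by Luo \cite{YLuo} and Favre--Gong \cite{FG}. Ducros--Hrushovski--Loeser \cite{DHL} used them to compare complex and non-archimedean integrals, and the asymptotics of volumes in one parameter are studied in \cite{BJ}. We need a version with parameters, which we prove directly.

\subsection{Preliminaries on valued fields}

Valuations are written multiplicatively and may have any rank. We write $E^\circ$ for the valuation ring of $E$ and $\Gamma$ for its value group. Let ACVF be the theory of algebraically closed non-trivially valued fields of residue characteristic zero. By Robinson \cite{Rob}, it is complete and eliminates quantifiers. So a first-order sentence holds in all models once it holds in one, and first-order properties are preserved by extensions of models. We use two standard consequences; see \cite{HHM}.

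\begin{enumerate}
\item[(V1)] A definable subset of $\Gamma\cup\{0\}$ is a finite union of points and intervals. If it is non-empty and bounded above, it has an infimum and a supremum.
\item[(V2)] Let $\phi$ be a function with values in $\Gamma\cup\{0\}$, definable with parameters in a subfield $k$. Its domain has a finite partition, given by inequalities $|P|\leqslant|Q|$ between polynomials over $k$, such that on each piece $\phi=|f|^{1/m}$ for a rational function $f$ over $k$.
\end{enumerate}

If $\phi$ is a function of one variable $u\in E$, then (V2) gives a finite set $Z\subset E$ such that $\phi$ is constant on every open ball disjoint from $Z$.

\subsection{Ultrapowers}

Let $\omega$ be an ultrafilter on a set, and let $\ell=(\ell_i)$ be a family of positive numbers tending to infinity along $\omega$. Statements about families are meant for $\omega$-almost all $i$. Let $\A$ be the ring of complex families with $|z_i|\leqslant e^{C\ell_i}$ for some $C$. Let $\mathcal N$ be the ideal of those with $|z_i|\leqslant e^{-C\ell_i}$ for all $C$. Then $F=\A/\mathcal N$ is a field. It is algebraically closed, because the roots of a monic polynomial are bounded in terms of its coefficients.

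We put two valuations on $F$. In the \emph{fine case}, call a real family negligible if it is $O(\log\ell_i)$. In the \emph{coarse case}, call it negligible if it is $o(\ell_i)$. Let $\Gamma$ be the ordered group of positive families $y$ with $\log y_i=O(\ell_i)$, modulo those with negligible logarithm. A non-negative family $y\in\A$ has a class $[y_i]\in\Gamma\cup\{0\}$, which is $0$ exactly when $y\in\mathcal N$. We have
\[
[y_i+y_i']=\max\{[y_i],[y'_i]\},\qquad[\ell_i]=1,\qquad[e^{\ell_i}]>1.
\]
So $|z|=[|z_i|]$ makes $F$ a model of ACVF, and the valuation is trivial on $\C$. In the coarse case $\Gamma=\R_{>0}$ and $[y_i]=\lim_\omega y_i^{1/\ell_i}$. Unless we specify a case, our statements hold in both.

\subsection{Integration}

\begin{definition}
A bounded Borel function $\Phi:\C^m\to[0,\infty)$ is called tame if there is a function $\Phi^\flat$, definable in ACVF without parameters, such that $[\Phi(z_i)]=\Phi^\flat(z)$ for every $F$ as above and every $z\in\A^m$.
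\end{definition}

\begin{proposition}\label{PropInt}
Let $\Phi$ be tame on $\C^m\times\C$, with $\Phi(z,u)\leqslant C(1+|u|^2)^{-2}$. Then $\Psi(z)=\int_\C\Phi(z,u)\,d\vol(u)$ is tame.
\end{proposition}

\begin{proof}
Fix $z\in\A^m$ and put $\phi=\Phi^\flat(z,\cdot)$. We show that $[\Psi(z_i)]$ is equal to
\[
\psi=\sup\{r^2\phi(u):u\in F,\ r\in\Gamma,\ \phi\text{ is constant on the open ball }B(u,r)\}.
\]
This is a first-order definition which does not depend on $F$, so it proves the proposition.

Suppose that $\phi$ is constant on $B(u,r)$, and let $r'=[r_i']<r$. Choose $v_i$ in the complex disc with center $u_i$ and radius $r_i'$ such that $\Phi(z_i,v_i)$ is at most the mean of $\Phi(z_i,\cdot)$ on this disc. Then $v\in B(u,r)$, so $r'^2\phi(u)\leqslant[\Psi(z_i)]$. Since $\Gamma$ is densely ordered, $r^2\phi(u)\leqslant[\Psi(z_i)]$. By (V1), $\psi$ exists and $\psi\leqslant[\Psi(z_i)]$.

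Conversely, choose a non-empty finite set $Z$ for $\phi$ as after (V2), and represent it by finite sets $Z_i\subset\C$. Let $\delta_i$ be the distance to $Z_i$. Fix $T>0$ and put
\[
D_i=\{u\in\C:|u|\leqslant e^{T\ell_i},\ \delta_i(u)\geqslant e^{-T\ell_i}\}.
\]
The integral of $\Phi(z_i,\cdot)$ outside $D_i$ is $O(e^{-2T\ell_i})$, and $\int_{D_i}\delta_i^{-2}\,d\vol=O(\ell_i)$. Choose $v_i\in D_i$ where $\delta_i^2\,\Phi(z_i,\cdot)$ is at least half of its supremum on $D_i$. Then
\[
\Psi(z_i)\leqslant O(\ell_i)\,\delta_i(v_i)^2\Phi(z_i,v_i)+O(e^{-2T\ell_i}).
\]
The open ball with center $v$ and radius $[\delta_i(v_i)]$ is disjoint from $Z$. Hence $[\Psi(z_i)]\leqslant\max\{\psi,[e^{-2T\ell_i}]\}$. As $T$ is arbitrary, $[\Psi(z_i)]\leqslant\psi$.
\end{proof}

\section{Mahler measures}\label{SecMahler}

\subsection{Preliminaries on Chow forms}

Fix $n\geqslant0$ and $d,N\geqslant1$. Let $W$ be the space of polynomials $R(u)$ in $u=(u_0,\ldots,u_n)$, with $u_a\in\mathbb A^{N+1}$, which are homogeneous of degree $d$ in each $u_a$. The group $G=\mathrm{SL}_{N+1}$ acts by $R^g(u)=R(gu_0,\ldots,gu_n)$, so that $R^{gh}=(R^g)^h$. A form is \emph{stable} if its orbit is closed and its stabilizer is finite. Let $\|R\|$ be the largest absolute value of a coefficient of $R$. Over a valued field, $\|R^g\|$ is the \emph{Chow norm} of the norm for which the columns of $g$ are orthonormal.

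Over $\C$, let $\mu$ be the product of the uniform probability measures on the unit spheres, and put
\[
m(R)=\int\log|R|\,d\mu .
\]
We call $g\in G(\C)$ a \emph{minimizer} for $R$ if it minimizes $m(R^g)$. The minimizers are stable under right multiplication by $\mathrm{SU}(N+1)$.

Let $X$ be smooth of dimension $n$ and degree $d$ for a very ample $L$. Identify $H^0(X,L)$ with $\C^{N+1}$. The Chow form $R\in W$ vanishes at $u$ exactly when the sections $u_0,\ldots,u_n$ have a common zero. A hermitian norm is \emph{balanced} if it is proportional to the $L^2$-norm of its own Fubini--Study metric and volume form. We use the following result; see also \cite{HLuo,PS}.

\begin{theorem}[Zhang \cite{Zha}]\label{ThmZhang}
The norm for which the columns of $g\in G(\C)$ are orthonormal is balanced if and only if $g$ is a minimizer for $R$. If the stabilizer of $R$ is finite, a minimizer exists if and only if $R$ is stable, and it is then unique modulo $\mathrm{SU}(N+1)$.
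\end{theorem}

In this section, the constants in $\lesssim$ and $\asymp$ do not depend on the forms involved. A function of $u$ is called \emph{projective} if it is unchanged when each $u_a$ is rescaled. Put $b=2(N+1)(n+1)$, and let $\|g\|$ be the operator norm. The Jacobian of $g$ on $\mathbb P^N$ gives, for projective $\phi\geqslant0$,
\begin{equation}\label{Jac}
\int\phi(gu)\,d\mu(u)\leqslant\|g\|^{b}\int\phi\,d\mu .
\end{equation}
Let $Q_0=[-1,1]^b$ be the unit cube in the space of all $u$. By polar coordinates, $\int\phi\,d\mu\asymp\int_{Q_0}\phi\,d\vol$ for such $\phi$.

We also use the Remez inequality \cite{BG}. There is a rational $\kappa\in(0,1]$ with the following property. If $A\geqslant0$ and $A^2$ is a non-zero real polynomial of degree at most $2d(n+1)$, then for every cube $Q$ and every $\varepsilon>0$,
\begin{equation}\label{Remez}
\vol\{u\in Q:A(u)\leqslant\varepsilon\sup_QA\}\lesssim\varepsilon^\kappa\vol(Q),\qquad\sup_{3Q}A\lesssim\sup_QA .
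\end{equation}
In particular, $m$ is continuous on $W\setminus\{0\}$ and $m(R)=\log\|R\|+O(1)$. So every stable form has a minimizer.

\subsection{Tail integrals}

Each monomial of $W$ has a weight $w\in\mathbb Z^{N+1}$ for the diagonal torus. Consider the finite set of linear forms on $\Q^{N+1}$ given by these weights, their differences, and the differences of two coordinates. Fix a finite set $\Lambda=-\Lambda$ of non-zero integer vectors with sum zero, such that every non-zero rational vector with sum zero gives these forms the same signs as some $\lambda\in\Lambda$. Here a sign is $+$, $-$ or $0$. The same is then true for vectors with entries in any ordered $\Q$-vector space. Fix an integer $q\geqslant1+b|\lambda_k|$ for all $\lambda\in\Lambda$ and all $k$.

For $\lambda\in\Lambda$, put $\lambda(z)=\mathrm{diag}(z^{\lambda_0},\ldots,z^{\lambda_N})$ and write $R^{\lambda(z)}=\sum_jz^jR_j$. Put $R_+=\sum_{j>0}R_j$ and $R_{\leqslant0}=R-R_+$. Over $\C$, put
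\[
A_+=\Big(\sum_{j>0}|R_j|^2\Big)^{1/2},
\]
and define $A_-$, $A_{\leqslant0}$ and $A$ in the same way, by summing over $j<0$, over $j\leqslant0$ and over all $j$. For $R\neq0$, the \emph{tail integral} is
\[
I_\lambda(R)=\int(A_+/A)^q\,d\mu .
\]
Since $A\lesssim\|R\|$ on the spheres,
\begin{equation}\label{Lower}
I_\lambda(R)\gtrsim(\|R_+\|/\|R\|)^q .
\end{equation}

\begin{proposition}\label{PropTame}
There is a function $I_\lambda^\flat$ on $W\setminus\{0\}$, definable without parameters, such that $[I_\lambda(R_i)]=I^\flat_\lambda(R)$ whenever $(R_i)$ represents a non-zero $R\in W(F)$.
\end{proposition}

\begin{proof}
Put $\eta(u)=\prod_a(1+|u_a|^2)^{-2(N+1)}$ and
\[
J(R)=\int\Big(\frac{A_+}{1+A}\Big)^q\eta\,d\vol .
\]
The integrand is a tame function of $(R,u)$. It is bounded by the product of $(1+|x|^2)^{-2}$ over all coordinates $x$ of $u$. Applying Proposition \ref{PropInt} to each coordinate in turn, we see that $J$ is tame.

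There is a constant $c>0$ with $\int(A_+/A)^q\eta\,d\vol=cI_\lambda(R)$. For $y\in\C^\times$ we get
\[
0\leqslant cI_\lambda(R)-J(yR)\leqslant q\int\frac{\eta\,d\vol}{1+|y|A}\leqslant q\int\frac{\eta\,d\vol}{(|y|A)^{\kappa/2d}}\lesssim(|y|\,\|R\|)^{-\kappa/2d},
\]
by polar coordinates and (\ref{Remez}). Hence for every $y\in F^\times$,
\[
J^\flat(yR)\leqslant[I_\lambda(R_i)]\leqslant\max\{J^\flat(yR),(|y|\,\|R\|)^{-\kappa/2d}\}.
\]
So we may take $I^\flat_\lambda(R)=\sup_yJ^\flat(yR)$.
\end{proof}

\subsection{Three estimates}

The first estimate says that the two tails have the same size at a minimizer.

\begin{proposition}\label{PropBal}
If $1$ is a minimizer for $R\neq0$, then $I_\lambda(R)\asymp I_{-\lambda}(R)$.
\end{proposition}

\begin{proof}
Put $\Omega(s)=\{A_+>sA_{\leqslant0}\}$. If $z\geqslant1$ and $u\in\Omega(s/z)$, then $\lambda(z)u\in\Omega(s)$. By (\ref{Jac}),
\[
\mu(\Omega(s/z))\leqslant z^{q-1}\mu(\Omega(s)).
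\]
Summing over $z=2^k$, we get $I_\lambda(R)\lesssim\mu(\Omega(s))$ for each fixed $s>0$. The reverse inequality is clear.

Consider the Laurent polynomial $P_u(z)=R(\lambda(z)u)=\sum_jR_j(u)z^j$. Its exponents are bounded in absolute value by a constant $D$. For almost all $u$ it has no zero on the unit circle. Let $\nu(u)$ be its winding number, which is the number of zeros of $z^DP_u$ in the unit disc minus $D$.

There is a constant $s_0$ such that, up to null sets,
\[
\Omega(s_0)\subset\{\nu>0\}\subset\Omega(1/s_0).
\]
Indeed, if a sequence of such Laurent polynomials converges to a non-zero one with only positive exponents, then eventually $\nu\geqslant1$ by Hurwitz's theorem. By compactness this gives the first inclusion. The same argument for $P_u(1/z)$ gives the second. Therefore $I_\lambda(R)\asymp\mu(\nu>0)$, and likewise $I_{-\lambda}(R)\asymp\mu(\nu<0)$.

The measure $\mu$ is invariant under $\lambda(e^{i\theta})$, so
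\[
m(R^{\lambda(e^s)})=\int\frac1{2\pi}\int_0^{2\pi}\log|P_u(e^{s+i\theta})|\,d\theta\,d\mu(u).
\]
By Jensen's formula, the inner mean is $D$-Lipschitz in $s$ and has derivative $\nu(u)$ at $s=0$. Since $s=0$ is a minimum, $\int\nu\,d\mu=0$. As $\nu$ is an integer with $|\nu|\leqslant D$, this gives $\mu(\nu>0)\asymp\mu(\nu<0)$.
\end{proof}

Let $P_\lambda\subset G$ be the parabolic subgroup of matrices $p$ with $p_{kl}=0$ whenever $\lambda_l>\lambda_k$. The second estimate controls the positive tail under $P_\lambda$.

\begin{proposition}\label{PropFlag}
For $R\neq0$ and $p\in P_\lambda(\C)$, we have
\[
I_\lambda(R^p)\lesssim\|p\|^b\big(I_\lambda(R)+I_{-\lambda}(R)\big).
\]
\end{proposition}

\begin{proof}
For forms $S\neq0$ and $T$, consider the projective function $\delta(S,T)=|S-T|/(|S|+|T|)\leqslant1$. We first show that
\begin{equation}\label{Dist}
I_\lambda(S)\lesssim\int\delta(S,T)^q\,d\mu\qquad\text{if }T_+=0 .
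\end{equation}
Let $A_+$ and $A$ refer to $S$. Restrict $S$ and $T$ to the circle $\lambda(e^{i\theta})u$, where they are trigonometric polynomials of bounded degree. There $S$ has $L^2$-norm $A(u)$, and $S-T$ has $L^2$-norm $x\geqslant A_+(u)$. Also $|S|+|T|\lesssim A(u)+x$ at every point of the circle. Since $q\geqslant2$, the mean of $\delta(S,T)^q$ on the circle is
\[
\gtrsim\Big(\frac{x}{A(u)+x}\Big)^q\geqslant\Big(\frac{A_+(u)}{2A(u)}\Big)^q.
\]
Integrating in $u$ gives (\ref{Dist}).

The matrix $\lambda(z)^{-1}p\lambda(z)$ is bounded as $z\to\infty$. So $(R_0)^{p\lambda(z)}$ is bounded, which means that $((R_0)^p)_+=0$. By (\ref{Dist}) and (\ref{Jac}),
\[
I_\lambda(R^p)\lesssim\|p\|^b\int\delta(R,R_0)^q\,d\mu .
\]
Now let $A_\pm$ and $A$ refer to $R$. It remains to see that $\delta(R,R_0)\lesssim(A_++A_-)/A$. This is clear where $A_++A_->A/2$. Elsewhere $|R_0|\geqslant A/2$, and $|R-R_0|\lesssim A_++A_-$.
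\end{proof}

The third estimate says that the positive tail decays at a definite rate when the positive weights are shrunk. Its proof is the usual Calder\'on--Zygmund stopping time argument.

\begin{proposition}\label{PropContr}
Let $R\neq0$ and $M\geqslant1$ satisfy $\|R_+\|\leqslant M\|R_{\leqslant0}\|$. Let $R'=\sum_j\gamma_jR_j$, where $|\gamma_j|\leqslant\varepsilon\leqslant1$ for $j>0$ and $|\gamma_j|\geqslant1$ for $j\leqslant0$. Then
\[
I_\lambda(R')\lesssim(M^2\varepsilon)^{\kappa/2}I_\lambda(R).
\]
\end{proposition}

\begin{proof}
We may assume $R_+\neq0$. Put $\rho=A_+/A_{\leqslant0}$. Then
\[
I_\lambda(R)\asymp\int_{Q_0}\min(1,\rho)^q\,d\vol,\qquad I_\lambda(R')\lesssim\int_{Q_0}\min(1,\varepsilon\rho)^q\,d\vol .
\]
Choose $B\geqslant1$ with $B\asymp M$ and $\sup_{Q_0}A_+\leqslant B\sup_{Q_0}A_{\leqslant0}$. We claim that
\begin{equation}\label{Stop}
\vol\{u\in Q_0:\rho(u)>s\}\lesssim(B/s)^\kappa I_\lambda(R)\qquad(s\geqslant1).
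\end{equation}

This is clear for $s\leqslant B$. For $s>B$, consider the maximal dyadic cubes $Q\subset Q_0$ with $\sup_QA_+>B\sup_QA_{\leqslant0}$. They are proper subcubes with disjoint interiors, and by continuity they cover $\{\rho>B\}$. The parent of $Q$ does not satisfy the inequality, so $\sup_QA_+\lesssim B\sup_QA_{\leqslant0}$. By (\ref{Remez}) for $A_{\leqslant0}$, the part of $Q$ where $\rho>s$ has volume $\lesssim(B/s)^\kappa\vol(Q)$. By (\ref{Remez}) for $A_+$, we have $A_+\gtrsim\sup_QA_+$ on half of $Q$, and hence $\rho\gtrsim1$ there. So $\sum_Q\vol(Q)\lesssim I_\lambda(R)$, and (\ref{Stop}) follows.

Take $s=\varepsilon^{-1/2}$. Where $\rho\leqslant s$, we have $\min(1,\varepsilon\rho)\leqslant\varepsilon^{1/2}\min(1,\rho)$. Thus
\[
I_\lambda(R')\lesssim\big(\varepsilon^{q/2}+(B\varepsilon^{1/2})^\kappa\big)I_\lambda(R),
\]
which gives the result.
\end{proof}

\section{Centered frames}\label{SecCentered}

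\subsection{Definition and main theorem}

\begin{definition}
Let $E$ be a model of ACVF, and let $R\in W(E)$ be stable. An element $g\in G(E)$ is called centered for $R$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] $\|R^g\|\leqslant\|R^h\|$ for all $h\in G(E)$.
\item[(C2)] For every $\lambda\in\Lambda$ and every $h\in gG(E^\circ)$, there is $p\in P_\lambda(E^\circ)$ such that $I^\flat_{-\lambda}(R^{hp})\leqslant I^\flat_\lambda(R^{hp})$.
\end{enumerate}
\end{definition}

This is a first-order condition, and it depends only on the coset $gG(E^\circ)$. The element $p$ is needed because being unitary is not a property of the valuation.

\begin{theorem}\label{ThmCentered}
\begin{enumerate}
\item[(1)] In every model $E$, the centered elements for a stable form $R$ form exactly one coset of $G(E^\circ)$. They remain centered in every larger model.
\item[(2)] Let $(R_i)$ represent a stable $R\in W(F)$. Then $R_i$ is stable. Any family of minimizers $g_i$ for $R_i$ has entries in $\A$ and defines a centered element of $G(F)$.
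\end{enumerate}
\end{theorem}

The lattice of Theorem \ref{ThmB} is spanned by the columns of a centered element for the Chow form. Condition (C1) is equivalent to Chow semistability of the special fiber \cite{Bur,Zha}. If $g$ is centered for $R$, then $h^{-1}g$ is centered for any non-zero multiple of $R^h$. So the lattice does not depend on the basis, up to scaling. By (2) and the completeness of ACVF, it does not depend on $\Lambda$ or $q$ either. The last assertion of Theorem \ref{ThmB} is proved in \S\ref{SecOne}.

\begin{remark}
Condition (C1) alone does not determine the coset. For the binary quartic $R=(x^2-t^2y^2)(t^2x^2-y^2)$, the matrix $\mathrm{diag}(t^c,t^{-c})$ satisfies (C1) for every rational $c$ with $|c|\leqslant1/2$. For complex $t$, the four roots have barycenter zero on the Riemann sphere, so $1$ is a minimizer. Hence only $c=0$ is centered.
\end{remark}

\subsection{Proof of Theorem \ref{ThmCentered}}

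A point of $G(F)$ or $P_\lambda(F)$ lifts to a family of complex points of the same group: lift the entries, and divide one column by the determinant. We use this freely to apply the estimates of \S\ref{SecMahler} in $F$.

\subsubsection*{Existence}

We prove (2). Choose an invariant $f\in\Q[W]^G$ with $f(R)\neq0$ such that $W_f=\{f\neq0\}$ consists of stable forms. Then $(f(R_i))\notin\mathcal N$, so $R_i$ is stable. The morphism
\[
G\times W_f\to W_f\times W_f,\qquad(g,S)\mapsto(S^g,S)
\]
is proper \cite[Corollary 2.5]{MFK} and affine, hence finite. So the entries of $g$ satisfy monic equations whose coefficients are polynomials in $S$, $S^g$ and $1/f(S)$. Since $m(R_i^{g_i})\leqslant m(R_i)$, we have $\|R_i^{g_i}\|\lesssim\|R_i\|$. Therefore the entries of $(g_i)$ lie in $\A$. Let $g\in G(F)$ be its class.

For any $h\in G(F)$ we have $m(R_i^{g_i})\leqslant m(R_i^{h_i})$, which gives (C1).

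Let $h=gk$ with $k\in G(F^\circ)$. By the Gram--Schmidt process, there is $p_i\in P_\lambda(\C)$ with $k_ip_i\in\mathrm{SU}(N+1)$. Then $\|p_i\|=\|k_i^{-1}\|$, so $p\in P_\lambda(F^\circ)$. The element $g_ik_ip_i$ is again a minimizer for $R_i$. Propositions \ref{PropTame} and \ref{PropBal} give $I^\flat_{-\lambda}(R^{hp})=I^\flat_\lambda(R^{hp})$. This proves (C2).

\subsubsection*{Uniqueness}

Let $g,g'\in G(F)$ be centered for $R$, and suppose that their cosets are different. By elementary row and column operations over $F^\circ$, we may change them in their cosets so that $g'=ga$ with $a=\mathrm{diag}(a_0,\ldots,a_N)\notin G(F^\circ)$. Choose $\lambda\in\Lambda$ which gives the same signs as $(|a_0|,\ldots,|a_N|)\in\Gamma^{N+1}$.

The $|a_k|$ generate a free abelian subgroup of $\Gamma$. Lift a basis of it to families of positive numbers. After multiplying $a$ by a diagonal element of $G(F^\circ)$, we may then assume that the $a_k$ are represented by positive families which satisfy every multiplicative relation satisfied by the $|a_k|$. By the choice of $\lambda$, the number $a^w$ depends only on $j=w\cdot\lambda$. Denote it by $\gamma_j$. Then for every form $S$,
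\[
S^a=\sum_j\gamma_jS_j,\qquad\gamma_0=1,\qquad|\gamma_{-j}|<1<|\gamma_j|\quad(j>0),
\]
for the exponents which occur in $W$. Let $\varepsilon<1$ be the largest of the numbers $|\gamma_j|^{-1}$ for $j>0$ and $|\gamma_j|$ for $j<0$, and put $\theta=\varepsilon^{\kappa/2}<1$. The choice of $\lambda$ also gives
\begin{equation}\label{Conj}
a^{-1}P_\lambda(F^\circ)a\subset P_\lambda(F^\circ),\qquad aP_{-\lambda}(F^\circ)a^{-1}\subset P_{-\lambda}(F^\circ).
\end{equation}

Consider the non-empty definable set
\[
H=\{h\in gG(F^\circ):ha\in g'G(F^\circ)\}.
\]
Put $\Delta(S)=\max\{I^\flat_\lambda(S),I^\flat_{-\lambda}(S)\}$. By (V1) we may define
\[
\alpha=\inf_{h\in H}\Delta(R^h),\qquad\beta=\inf_{h\in H}\Delta(R^{ha}).
\]

We claim that $\alpha\leqslant\theta\beta$. Let $h\in H$, and take $p\in P_\lambda(F^\circ)$ as in (C2) for $g$. Since $hpa=ha\cdot a^{-1}pa$, we have $hp\in H$ by (\ref{Conj}). Put $S=R^{hpa}$. Proposition \ref{PropFlag}, applied to $R^{ha}$ and $a^{-1}pa$, gives
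\[
I^\flat_\lambda(S)\leqslant\Delta(R^{ha}).
\]
Next, $\|S_+\|\leqslant\|S_{\leqslant0}\|$. Otherwise $\|S^{\lambda(z)}\|<\|S\|$ for $|z|<1$ close enough to $1$, contrary to (C1) for $g'$. So Proposition \ref{PropContr} applies to $S$ and $R^{hp}=\sum_j\gamma_j^{-1}S_j$, with a family $M$ of class $1$. Together with the choice of $p$, it gives
\[
\Delta(R^{hp})=I^\flat_\lambda(R^{hp})\leqslant\theta I^\flat_\lambda(S)\leqslant\theta\Delta(R^{ha}).
\]
This proves the claim. Exchanging $(g,a,\lambda)$ with $(g',a^{-1},-\lambda)$, we get $\beta\leqslant\theta\alpha$. Hence $\alpha=0$.

On the other hand, $(R^h)_+\neq0$ for every $h\in G(F)$. Otherwise $R^{h\lambda(z)}$ would converge as $z\to\infty$ to a form fixed by $\lambda$, and this form would lie in the closed orbit of $R$, which has finite stabilizers. By the Nullstellensatz, the coefficients of $(R^h)_+$ generate the unit ideal of $F[G]$. Every element of $F[G]$ is bounded on $gG(F^\circ)$. So $\|(R^h)_+\|$ has a non-zero lower bound on this coset, while $\|R^h\|=\|R^g\|$. By (\ref{Lower}), $\alpha>0$. This is a contradiction.

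\subsubsection*{General fields}

We have shown that for every stable $R\in W(F)$, the centered elements form exactly one coset. This is a first-order sentence, so it holds in every model of ACVF. Being centered is a first-order property, so it is preserved by extensions. This proves (1). \qed

\section{Degeneration of balanced metrics}

\subsection{Proof of Theorem \ref{ThmA}}\label{SecOne}

Let $R\in W(K)$ be the Chow form in the fixed basis. The field $\bar K$ of convergent Puiseux series is a model of ACVF. Let $g\in G(\bar K)$ be centered for $R$. Its entries lie in $K'=\C(\{s\})$, where $s^e=t$ for some $e$.

\subsubsection*{The basis}

The Galois group of $\bar K/K$ fixes $R$ and preserves the valuation. By uniqueness, the $K'^\circ$-lattice spanned by the columns of $g$ is stable under the cyclic group $\mathrm{Gal}(K'/K)$. Choose a basis of eigenvectors of this lattice modulo $s$, and lift it to eigenvectors by averaging. We get a basis of the lattice of the form $t^{-c_j}e_j$, with $e_j\in V$ and $c_j\in\frac1e\mathbb Z$. Part (2) now follows from (C1) and Theorem \ref{ThmCentered}(1), since every algebraically closed valued extension of $K$ contains $\bar K$.

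\subsubsection*{The estimate}

Let $g_t$ be a minimizer for $R(t)$. By Theorem \ref{ThmZhang}, its columns are orthonormal for $\|\cdot\|_t$. The basis $t^{-c_j}e_j$ differs from $g$ by a matrix which is holomorphic and invertible at $s=0$. Since $g(s)^{-1}g_t$ has determinant one, it suffices to show that
\[
\|g(s)^{-1}g_t\|\leqslant(\log|t|^{-1})^C
\]
for some $C$ and all small $s\neq0$.

Suppose not. Then there is a sequence $s_i\to0$ with $\|g(s_i)^{-1}g_{t_i}\|>\ell_i^{\,i}$, where $t_i=s_i^e$ and $\ell_i=\log|t_i|^{-1}$. Choose a non-principal ultrafilter, and give $F$ the fine valuation. Fix logarithms of the $s_i$. Evaluation of Puiseux series then defines an embedding of valued fields $\bar K\to F$. By Theorem \ref{ThmCentered}, both $(g(s_i))$ and $(g_{t_i})$ define centered elements of $G(F)$, so they lie in the same coset of $G(F^\circ)$. This means that $\|g(s_i)^{-1}g_{t_i}\|\leqslant\ell_i^C$ for some $C$ and almost all $i$, a contradiction. \qed

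\begin{proof}[Proof of Corollary \ref{CorCY}]
Spread out $(X,L)$ to a smooth projective family over a small punctured disc, and fix a point $t_0$ in it. The fiber $(X_{t_0},L_{t_0})$ has a Ricci-flat metric by \cite{Yau}. Its automorphism group is finite, because $X_{t_0}$ is not uniruled. By \cite{Don} it has a balanced metric of every large level $k$, so its Chow form is stable by Theorem \ref{ThmZhang}. For large $k$, the sections of $L^k$ commute with base change and embed every fiber. As stability is a Zariski open condition, $(X,L^k)$ is Chow stable over $K$. Now apply Theorem \ref{ThmA} and (\ref{Potential}) to $L^k$, and divide the potentials by $k$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

The hybrid space $X^{\hyb}$ of \cite{Ber} is the union of an open part $X(\C)\times(0,1]$ and the Berkovich space $X^{\an}$ for the trivial norm on $\C$. The point $(z,\epsilon)$ is the semi-norm $P\mapsto|P(z)|^\epsilon$. The open part is dense \cite{Jon}. A metric is \emph{norm-equivariant} if raising a semi-norm to a positive power raises the metric to the same power.

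\subsubsection*{Continuity}

The question is Zariski local. Let $U\subset X$ be an affine open subset on which $L$ is trivial, lying over an open subset of $S$ on which $V$ is trivial and the Chow form is defined. We get a morphism $R:U\to W$ with stable values. The basis of $V$ gives a nowhere vanishing row vector $x:U\to\mathbb A^{N+1}$.

For $z\in U(\C)$, let $h(z)$ be the hermitian length of $x(z)g$, where $g$ is a minimizer for $R(z)$. The trivializing section of $\M$ has norm $h^{-(N+1)}$. Minimizers are locally bounded and unique modulo $\mathrm{SU}(N+1)$, so $h$ is continuous. We give $(z,\epsilon)$ the value $h(z)^\epsilon$.

For a model $E\supset\C$ of ACVF which is trivially valued on $\C$, and $z\in U(E)$, let $h^\flat(z)$ be the maximum norm of $x(z)g$, where $g$ is centered for $R(z)$. This is a definable function. Given $y\in U^{\an}$, embed its residue field in a real-valued model $E$, and give $y$ the value of $h^\flat$ at the resulting point. Any two such $E$ embed in a third, so this value is well defined by Theorem \ref{ThmCentered}(1). It is positive. It is also norm-equivariant, because being centered depends only on the valuation ring.

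Let $\omega$ be an ultrafilter on $U(\C)\times(0,1]$ converging to $y\in U^{\an}$. Take $\ell=1/\epsilon$ and the coarse valuation on $F$. The tautological family is a point of $U(F)$ lying over $y$. By Theorem \ref{ThmCentered}(2), $\lim_\omega h(z)^\epsilon=h^\flat(y)$. Since the open part is dense, our function is continuous on $U^{\hyb}$.

By \cite[\S 1.2]{Son}, the adelic divisors on a complex quasi-projective variety are exactly the Cartier divisors with a continuous norm-equivariant Green function on its hybrid space. Applying this to the divisor of a rational section of $\M$ proves (1).

\subsubsection*{The extension}

Choose a projective compactification $\bar X$ of $X$ on which $\M$ extends to a line bundle $\M_0$, with a continuous metric $\|\cdot\|_0$. Put $\psi=\log(\|\cdot\|_0/\|\cdot\|_{\mathrm{bal}})$ on $X(\C)$. Define $\psi^\flat$ in the same way at points over valued fields, using the model metric of $\M_0$ and the functions $h^\flat$. It is definable with parameters in $\C$, and continuous on $X^{\an}$ by (1).

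By (V2), there are a dense open subset $X_0\subset X$ and units $f_1,\ldots,f_r$ on $X_0$ such that $\psi^\flat$ is a function of $(\log|f_1|,\ldots,\log|f_r|)$ on $X_0^{\an}$, and this function is $\Q$-linear on each of finitely many rational cones. Choose a resolution $Y\to\bar X$ such that the inverse images of $\bar X\setminus X_0$ and $\bar X\setminus X$ are divisors with simple normal crossings. Call them $B$ and $\partial$, and shrink $X_0$ to $Y\setminus B$.

The $f_j$ are locally monomials times units on $Y$. So $\psi^\flat$ factors through the retraction of $X_0^{\an}$ to the cone complex of $B$. On this complex it is continuous and piecewise $\Q$-linear. After a toroidal modification of $Y$ \cite{KKMS}, we may assume that it is linear on every cone. Then it agrees on $X_0^{\an}$ with the model Green function of a $\Q$-divisor $D$ supported on $B$.

Put $X'=Y\setminus\partial$. Let $v$ be the valuation of a component of $B$ which meets $X'$. The points $sv$, $s>0$, stay in a compact subset of $X^{\an}$, and $\psi^\flat(sv)=s\psi^\flat(v)$. So $\psi^\flat(v)=0$, and $D$ is supported on $\partial$. By continuity, $\psi^\flat$ agrees with the Green function of $D$ on all of $X'^{\an}$. Thus the two functions agree on $X'(E)$ for a real-valued model $E$. By quantifier elimination, they agree on $X'(E)$ for every model $E$ which is trivially valued on $\C$.

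Let $g_D$ be a Green function of $D$ on $Y(\C)$. We claim that $\psi-g_D=O(\log g_\partial)$. Otherwise there are points $z_i\in X'(\C)$ with
\[
|\psi(z_i)-g_D(z_i)|>i\log\ell_i,\qquad\ell_i=g_\partial(z_i).
\]
Since $\psi-g_D$ is continuous on $X'(\C)$, we have $\ell_i\to\infty$. Give $F$ the fine valuation. The $z_i$ define a point of $Y(F)$, and it lies outside $\partial$ by the choice of $\ell_i$. Theorem \ref{ThmCentered}(2) and the previous paragraph give $[e^{\psi(z_i)}]=[e^{g_D(z_i)}]$. So $\psi(z_i)-g_D(z_i)=O(\log\ell_i)$, a contradiction. Hence the pull-back of $\M_0$, twisted by $D$, is the required extension. This proves (2). \qed

\end{document}
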